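\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Biautomaticity of 2-dimensional Coxeter groups]{An elementary proof that 2-dimensional Coxeter groups are biautomatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Munro, Osajda and Przytycki showed that the standard language of a $2$-dimensional Coxeter group is a biautomatic structure. We give a short proof of their theorem, using neither the Parallel Wall Theorem nor $\mathrm{CAT}(0)$ geometry. For any Coxeter group, we show that the standard language is a biautomatic structure as soon as it has the fellow traveller property for right multiplication. In dimension~$2$, we deduce that property from a lemma on descent sets, proved by induction on word length.
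\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $W$ be a \emph{Coxeter group}, with presentation $\langle S\mid s^2,\ (st)^{m_{st}}\rangle$. Here $S$ is finite, $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ for $s\neq t$, and relators with infinite exponent are omitted. The group $W$ is \emph{$2$-dimensional} if no three distinct $r,s,t\in S$ generate a finite subgroup, or equivalently if they always satisfy $\frac{1}{m_{rs}}+\frac{1}{m_{rt}}+\frac{1}{m_{st}}\leq 1$.

We write $\ell$ for the word length on $W$ and $d(g,h)=\ell(g^{-1}h)$ for the word metric. A word over $S$ representing $g$ is \emph{reduced} if it has $\ell(g)$ letters. For a word $v$ and $i\geq 0$, let $v(i)\in W$ be the product of the first $i$ letters of $v$, or of all of them if there are fewer than $i$. A set $\mathcal L$ of words over $S$ is a \emph{biautomatic structure} if it is a regular language and, for some constant $C$, the following hold (compare \cite[Lem~2.5.5]{E}).
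\begin{enumerate}[(i)]
\item Every element of $W$ has a representative in $\mathcal L$.
\item If $s\in S$ and $v,v'\in\mathcal L$ represent $g,gs$, then $d(v(i),v'(i))\leq C$ for all $i$.
\item If $s\in S$ and $v,v'\in\mathcal L$ represent $g,sg$, then $d(sv(i),v'(i))\leq C$ for all $i$.
\end{enumerate}

The \emph{descent set} $T(g)=\{s\in S:\ell(gs)<\ell(g)\}$ of $g\in W$ generates a finite group, whose longest element is an involution $w(g)$. Put $\Pi(g)=gw(g)$, and call the sequence $g,\Pi(g),\Pi^2(g),\ldots,\id$ the \emph{orbit} of $g$. A reduced word for $g$ is \emph{standard} if every element of the orbit of $g$ is represented by one of its prefixes. These words form the \emph{standard language} of \cite{MOP}, which clearly satisfies~(i). Our aim is a simple proof of the following result.

\begin{thm}[{Munro--Osajda--Przytycki \cite[Thm~1.1]{MOP}}]
\label{thm:main}
The standard language of any $2$-dimensional Coxeter group is a biautomatic structure.
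\end{thm}

Automaticity of Coxeter groups goes back to Brink--Howlett \cite{BH} and their Parallel Wall Theorem. After \cite{MOP}, biautomatic structures on all Coxeter groups were found by Osajda--Przytycki \cite{OP}, and further ones by Dos Santos \cite{DS}. Both papers rely on the Parallel Wall Theorem. They concern other languages and do not give Theorem~\ref{thm:main}, whose conclusion is false for the $3$-dimensional group $\widetilde A_3$ \cite[Thm~1.4]{MOP}.

The proof in \cite{MOP} has three separate parts. Regularity comes from the Parallel Wall Theorem. Condition~(iii) comes from the same theorem, the $\mathrm{CAT}(0)$ metric on the Davis complex, and the stability of quasi-geodesics. Condition~(ii) comes from angle estimates in disc diagrams, for a second, specially constructed, $\mathrm{CAT}(0)$ metric. We need none of these tools. To begin with, the first two parts follow from the third.

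\begin{thm}
\label{thm:reduction}
Let $W$ be any Coxeter group. If its standard language satisfies condition~(ii), then it is a biautomatic structure.
\end{thm}

For condition~(ii), we keep from \cite[Prop~5.1]{MOP} the idea that nearby orbits repeatedly visit common finite residues, and we meet the same local configurations. However, we follow a whole residue instead of a pair of its elements, and all the geometry is replaced by one induction, Lemma~\ref{lem:fork}, which plays the role of \cite[Cor~5.5]{MOP}. Inductions of this kind come from work on Lusztig's $a$-function. Part~(a) of that lemma and its proof are due to Xi \cite[Lem~2.2]{X}, and the other parts appear for the $(2,3,m)$ triangle groups, $m\geq 7$, in the work of Zhou \cite[\S3]{Z}.

\medskip

\noindent \textbf{Organisation.} Section~\ref{sec:prel} lists everything that we assume about Coxeter groups. Theorem~\ref{thm:reduction} is proved in Sections~\ref{sec:regularity} and~\ref{sec:left}. In Section~\ref{sec:right} we establish condition~(ii) in dimension~$2$, and with it Theorem~\ref{thm:main}.

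\section{Preliminaries}
\label{sec:prel}

A \emph{residue} is a coset $g\langle T\rangle$ with $T\subseteq S$. It has a unique shortest element $h$, and $\ell(hx)=\ell(h)+\ell(x)$ for all $x\in\langle T\rangle$ \cite[Thm~2.9]{R}. The residue
\[R(g)=g\langle T(g)\rangle\]
is finite, with longest element $g$ and shortest element $\Pi(g)$ \cite[Thm~2.16]{R}. For $s\neq t$, the group $\langle s,t\rangle$ is dihedral of order $2m_{st}$, and the reduced words for its elements are the alternating words in $s,t$ of length $\leq m_{st}$.

Let $K=\max_{g\in W}\ell(w(g))$. Each $R(g)$ has diameter $\leq K$, so $d(g,\Pi(g))\leq K$.

We also use, once, the \emph{exchange condition} \cite[Thm~1.5.1]{BB}: if $s\in S$ and $\ell(sg)<\ell(g)$, then any reduced word for $g$ becomes a word for $sg$ after deleting a suitable letter. It gives the following well-known fact.

\begin{lemma}
\label{lem:exchange}
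Let $g\in W$ and $s\in S$. If $d(g,sg)\neq 1$, then $T(sg)=T(g)$, and hence $\Pi(sg)=s\Pi(g)$.
\end{lemma}

\begin{proof}
Otherwise, after possibly swapping $g$ and $sg$, there is $t\in T(sg)\setminus T(g)$. Then
\[\ell(g)=\ell(gt)-1\leq \ell(sgt)=\ell(sg)-1\leq\ell(g),\]
with equality throughout. Let $u$ be a reduced word for $g$. Deleting a letter from the reduced word $ut$ gives a word for $sgt$. This letter is not in $u$, since $\ell(sg)>\ell(g)$. Thus $sgt=g$, contradicting $d(g,sg)\neq 1$.
\end{proof}

Finally, suppose that the standard language satisfies~(ii), and let $N=C(K+1)$. Applying~(ii) at most $K+1$ times, we see that standard words $v,v'$ for elements at distance $\leq K+1$ satisfy
\begin{equation}
\label{eq:N}
d(v(i),v'(i))\leq N\quad\text{for all } i.
\end{equation}

\section{Regularity}
\label{sec:regularity}

A language $\mathcal F$ over a finite alphabet is \emph{regular} if it is accepted by a finite state automaton. By the Myhill--Nerode theorem, this holds exactly when there are finitely many distinct sets $\{\sigma':\sigma\sigma'\in\mathcal F\}$, as $\sigma$ ranges over all words. Regularity is preserved by substituting a finite set of words for each letter. For both facts, see \cite[Ch~3]{HU}.

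\begin{lemma}
\label{lem:regular}
If the standard language of a Coxeter group satisfies condition~(ii), then it is regular.
\end{lemma}

Using \cite{BH}, one can drop the hypothesis, see \cite{Sc} and \cite[Thm~1.3]{MOP}. With the hypothesis, Cannon's cone type argument \cite{C} suffices.

\begin{proof}
Consider the finite alphabet $A=\{w(g):g\neq\id\}$. For $g\in W$, let $\mathcal F(g)$ consist of the sequences $(w_1,\ldots,w_n)$ in $A$, $n\geq 0$, with $w(gw_1\cdots w_j)=w_j$ for all $1\leq j\leq n$. The standard language arises from $\mathcal F(\id)$ by substituting for each $w\in A$ its reduced words. Each nonempty set $\{\sigma':\sigma\sigma'\in\mathcal F(\id)\}$ equals $\mathcal F(g)$, for $g$ the product of $\sigma$. So we need to show that there are finitely many distinct $\mathcal F(g)$.

Let $\tau_g(y)=\ell(gy)-\ell(g)$, and let $B\subseteq W$ be the ball of radius $N$ about $\id$. Since $|\tau_g(y)|\leq\ell(y)$, the functions $\tau_g$ have finitely many restrictions to $B$. We claim that $\tau_g|_B=\tau_{g'}|_B$ implies $\mathcal F(g)=\mathcal F(g')$. By induction on the length of a sequence, it is enough to prove $T(gxw)=T(g'xw)$ whenever $w\in A$ and $x$ is the product of a sequence in $\mathcal F(g)\cap\mathcal F(g')$. For this we show $\tau_g(y)=\tau_{g'}(y)$ for all $y$ with $d(x,y)\leq K+1$.

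Let $v,v'$ be standard words for $gx,gy$, and let $i=\ell(g)$. As $g$ lies in the orbit of $gx$, we have $v(i)=g$. By~\eqref{eq:N}, we have $v'(i)=ga$ with $a\in B$. Since $v'$ is reduced,
\[\tau_g(y)=\tau_g(a)+d(a,y)=\tau_{g'}(a)+d(a,y)\geq\tau_{g'}(y).\]
The opposite inequality holds by symmetry.
\end{proof}

\section{$g$ and $sg$}
\label{sec:left}

The next lemma completes the proof of Theorem~\ref{thm:reduction}. As in \cite[\S4]{MOP}, we distinguish whether or not an element is adjacent to its image under $s$. The point is that in the adjacent case condition~(ii) applies, and the resulting errors do not accumulate.

\begin{lemma}
\label{lem:left}
If the standard language of a Coxeter group satisfies condition~(ii), then it satisfies condition~(iii), with constant $2N+2K+1$.
\end{lemma}

\begin{proof}
Let $v,v'$ be standard words for $g,sg$. For $i\geq\ell(g)$ we have $d(sv(i),v'(i))\leq 1$, so fix $i<\ell(g)$. Let $g_j=\Pi^j(g)$, and let $k$ be maximal with $\ell(g_k)>i$. Starting from $u_0=v'$, we choose standard words $u_j$ for $sg_j$, where $j\leq k$, as follows.
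\begin{itemize}
\item If $d(g_j,sg_j)\neq 1$, then $sg_{j+1}=\Pi(sg_j)$ by Lemma~\ref{lem:exchange}, and we take $u_{j+1}$ to be a prefix of $u_j$. Since $\ell(sg_{j+1})\geq i$, we have $u_{j+1}(i)=u_j(i)$.
\item If $d(g_j,sg_j)=1$, then we choose $u_{j+1}$ arbitrarily. Both $sg_j$ and $sg_{j+1}$ are within $K+1$ of $g_j$, which is represented by a standard prefix of $v$ of length $>i$. By~\eqref{eq:N}, both $u_j(i)$ and $u_{j+1}(i)$ are within $N$ of $v(i)$.
\end{itemize}
Hence the sequence $u_0(i),\ldots,u_k(i)$ is constant or lies entirely within $N$ of $v(i)$. Either way, $d(v'(i),u_k(i))\leq 2N$. Moreover, $\ell(g_k)\leq i+K$, which gives $d(u_k(i),sg_k)\leq K+1$ and $d(sg_k,sv(i))\leq K$. It remains to add these three inequalities.
\end{proof}

\section{$g$ and $gs$}
\label{sec:right}

From now on, $W$ is $2$-dimensional. We will prove the following.

\begin{prop}
\label{prop:main}
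For each $f\neq\id$ there is $f'\in W$ with $\ell(f)-K-1\leq\ell(f')<\ell(f)$ such that every orbit starting in $R(f)$ meets $R(f')$.
\end{prop}

In view of Theorem~\ref{thm:reduction}, the next corollary yields Theorem~\ref{thm:main}.

\begin{cor}
\label{cor:right}
The standard language of $W$ satisfies condition~(ii), with $C=5K$.
\end{cor}

\begin{proof}
Let $v,v'$ be standard words for $g,gs$. We may assume $s\in T(g)$, so that $g,gs\in R(g)$, and also $i<\ell(g)$. Apply Proposition~\ref{prop:main} repeatedly, starting from $g$, until first reaching an element $f$ with $\ell(f)\leq i$. Then $\ell(f)\geq i-K$, and the orbits of $g,gs$ contain elements $x,x'\in R(f)$. These are represented by prefixes of $v,v'$ of lengths between $i-2K$ and $i$. Thus $d(v(i),v'(i))\leq 2K+d(x,x')+2K\leq 5K$.
\end{proof}

A word $u$ with $n$ letters \emph{descends from} $g$ if $\ell(gu)=\ell(g)-n$. Since $\langle T(g)\rangle$ is finite, we have $|T(g)|\leq 2$. Section~\ref{sec:prel} then gives the following rule, which we use throughout.
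\begin{itemize}
\item[($*$)] If distinct $s,t\in S$ descend from $g$, then $T(g)=\{s,t\}$, $m_{st}<\infty$, and both alternating words $st\cdots$ and $ts\cdots$ of length $m_{st}$ descend from $g$.
\end{itemize}
In particular, $T(g)\subseteq T(gs)\cup\{s\}$ for each $s\in T(g)$. The inequality defining $2$-dimensionality gives a second rule.
\begin{itemize}
\item[($**$)] If $m_{rs},m_{rt},m_{st}$ are finite and one of them is $2$, then either the other two are both $\geq 4$, or one is $3$ and the other is $\geq 6$.
\end{itemize}

A \emph{fork} at $g$ is a pair of words $(r,st)$ descending from $g$, where $r,s,t\in S$ are distinct. By~($*$), we then have $T(g)=\{r,s\}$ and $T(gs)=\{r,t\}$, so $m_{rs},m_{rt}<\infty$. Also $m_{st}\geq 3$, since $t\notin T(g)$.

\begin{lemma}
\label{lem:fork}
Let $(r,st)$ be a fork at $g$. Then:
\begin{enumerate}[(a)]
\item $m_{rs}=2$ or $m_{rt}=2$.
\item $m_{rs}\leq 3$.
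\item If $m_{st}<\infty$, then $stst$ does not descend from $g$.
\item $rt$ does not descend from $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove all four parts together by induction on $\ell(g)$, showing that a violation at $g$ produces a violation at a shorter element.

(a) If $m_{rs},m_{rt}\geq 3$, then $(t,rs)$ is a fork at $gs$ violating~(a).

(b) Suppose $m_{rs}\geq 4$, so that $m_{rt}=2$ by~(a). If $m_{st}\geq 4$, then $(t,sr)$ is a fork at $gsr$ violating~(b). If $m_{st}=3$, then $m_{rs}\geq 6$ by~($**$), and $(t,rs)$ is a fork at $gs$ violating~(c).

(c) Suppose that $m_{st}<\infty$ and $stst$ descends from $g$. If $m_{rs}\geq 3$, then $rs$ and $ts$ descend from $gs$, violating~(d). If $m_{rs}=2$, then $m_{rt}\geq 3$ by~($**$). Hence $rt$ and $st$ descend from $gst$, again violating~(d).

(d) Suppose that $rt$ descends from $g$. Then $(s,rt)$ is also a fork at $g$, so by symmetry we may assume $3\leq m_{rt}\leq m_{st}<\infty$. By~(a) we have $m_{rs}=2$, and so $m_{st}\geq 4$ by~($**$). Let $x=gsrt=grst$. Since $T(gs)=\{r,t\}$ and $T(gr)=\{s,t\}$, the alternating words $rt\cdots$ of length $m_{rt}-2$ and $st\cdots$ of length $m_{st}-2$ descend from $x$. Thus $(r,st)$ is a fork at $x$. If $m_{rt}\geq 4$, it violates~(d). If $m_{rt}=3$, then $m_{st}\geq 6$ and it violates~(c).
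\end{proof}

Below, (a)--(d) always refer to Lemma~\ref{lem:fork}.

\begin{cor}
\label{cor:fork}
Let $(r,st)$ be a fork at $g$ with $m_{rs}\geq 3$. Then $m_{rs}=3$, $m_{rt}=2$, $T(gsr)=\{s,t\}$, and $T(gst)=\{r\}$.
\end{cor}

\begin{proof}
The first two assertions follow from~(b) and~(a). The third holds because $rs$ and $rt$ descend from $gs$. Hence $6\leq m_{st}<\infty$, so $stst$ descends from $gsrt=gstr$, and $T(gstr)=\{s\}$ by~(c). Therefore $r\in T(gst)\subseteq\{r,s\}$. Finally, $s\notin T(gst)$ by~(d) for the fork $(t,rs)$ at $gs$.
\end{proof}

Consider a finite residue $R=h\langle s,t\rangle$, where $s\neq t$, with shortest element $h$. Its two \emph{sides} are the sequences $hs,hst,\ldots$ and $ht,hts,\ldots$, which end at its longest element. For $r\neq s,t$, call $x\in R\setminus\{h\}$ an \emph{$r$-exit} if $r\in T(x)$. The letter $r$ is determined by the exit $x$, since $T(x)$ also contains $s$ or $t$. By~($*$), all elements preceding an $r$-exit on its side are $r$-exits, and $r\in T(h)$. If $x\in R\setminus\{h\}$ is not an exit, then $\Pi(x)$ is a shorter element of $R$. Thus every orbit starting in $R$ passes through $h$ or an exit, and \emph{we only need to follow the orbits of $h$ and of the exits}.

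\begin{lemma}
\label{lem:square}
Suppose that $m_{rt}=2$ and that all exits of $R$ are $r$-exits. Then every orbit starting in $R$ meets $h\langle r,s\rangle$ or $ht\langle r,s\rangle$. If $hts$ is not an exit, then every such orbit meets $h\langle r,s\rangle$.
\end{lemma}

\begin{proof}
By~($**$) we have $m_{rs}\geq 3$. The side of $hs$ has at most two exits, since otherwise $rs$ and $ts$ would descend from $hst$, contrary to~(d). The side of $ht$ has at most three exits by~(c). So the possible exits are $hs,hst,ht,hts,htst$. Those among $hst,ht,htst$ that are exits have descent set $\{r,t\}$, and $\Pi$ sends them to $hsr,hr,htsr$, respectively. Hence the exits $hs,hst,ht$ lead to $h\langle r,s\rangle$, and the exits $hts,htst$ lead to $ht\langle r,s\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $h=\Pi(f)$. If $|T(f)|=1$, take $f'=h$. Otherwise $R(f)=h\langle s,t\rangle$ is a residue as above. Since $2\leq\ell(f)-\ell(h)\leq K$, any $f'$ with $|\ell(f')-\ell(h)|\leq 1$ has the required length, and all our choices will be of this form. If $R(f)$ has no exit, take $f'=h$. If it has only one, then this exit is $hs$ or $ht$, and we take it for $f'$, noting that $h\in R(f')$. So assume that there are at least two exits. Up to swapping $s$ and $t$, there are three cases.

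\smallskip

\noindent\textbf{Case 1: $hs$ is an $r$-exit and $ht$ is a $p$-exit, with $p\neq r$.}

Here $T(h)=\{p,r\}$. The fork $(p,tr)$ at $ht$ gives $m_{rt}\geq 3$. If $hst$ were an exit, then Corollary~\ref{cor:fork} for the fork $(r,ts)$ at $hst$ would give $T(h)=\{r\}$. Thus $hst$ is not an exit, and by symmetry neither is $hts$.

If $m_{rs}=m_{pt}=2$, then $\Pi(hs)=hr$ and $\Pi(ht)=hp$, and we take $f'=h$. Otherwise we may assume $m_{rs}\geq 3$. Corollary~\ref{cor:fork} for the fork $(r,sp)$ at $hs$ gives
\[m_{rs}=3,\qquad m_{rp}=2,\qquad T(hr)=\{s,p\},\qquad T(hp)=\{r\}.\]
In particular $tpt$ does not descend from $ht$, so $m_{pt}=2$. Therefore $\Pi(hs)=hrs$ and $\Pi^2(ht)=\Pi(hp)=hrp=\Pi(h)$, and we take $f'=hr$.

\smallskip

\noindent\textbf{Case 2: all exits are $r$-exits, and $m_{rs},m_{rt}\geq 3$.}

By~(a), the exits are just $hs$ and $ht$. Both $rs$ and $rt$ descend from $h$, so $T(hr)=\{s,t\}$, and hence $T(h)=\{r\}$. We have $m_{st}\geq 3$, since otherwise $sr$ and $tr$ would descend from $f$, contrary to~(d). If $m_{rs}\geq 4$, then $(t,sr)$ is a fork at $hr$ violating~(a). So $m_{rs}=3$, and likewise $m_{rt}=3$. Therefore $\Pi$ sends $h,hs,ht$ to $hr,hrs,hrt$, and we take $f'=hr$.

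\smallskip

\noindent\textbf{Case 3: all exits are $r$-exits, and $m_{rt}=2$.}

If $hts$ is not an exit, then $hs$ is one, as there are at least two. Thus $R(hs)=h\langle r,s\rangle$, and by Lemma~\ref{lem:square} we can take $f'=hs$.

If $hts$ is an exit, take $f'=htr$. By~($**$) we have $m_{rs}\geq 3$, so Corollary~\ref{cor:fork} applies to the fork $(r,st)$ at $hts$. It gives $T(f')=\{s,t\}$ and $m_{rs}=3$, whence $m_{st}\geq 6$. By Lemma~\ref{lem:square}, every orbit starting in $R(f)$ meets a residue $H=b\langle s,r\rangle$, where $b$ is $hrs=f'ts$ or $htrs=f's$. In both cases $tsts$ descends from $b$, so $T(b)=\{t\}$ by~(c). Consequently $b$ is the shortest element of $H$, and all exits of $H$ are $t$-exits. Moreover, $brs$ is not an exit of $H$, since a fork $(t,sr)$ would violate~(b). By Lemma~\ref{lem:square} for $H$, with $r$ and $t$ swapped, every orbit starting in $H$ meets $b\langle t,s\rangle=R(f')$.
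\end{proof}

\begin{thebibliography}{MOP22}

\bibitem[BB05]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BH93]{BH} B.~Brink and R.~B.~Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993), 179--190.

\bibitem[Can84]{C} J.~W.~Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata \textbf{16} (1984), 123--148.

\bibitem[DS25]{DS} F.~Dos Santos, \emph{Garside shadows and biautomatic structures in Coxeter groups} (2025), arXiv:2505.21718.

\bibitem[E$^+$92]{E} D.~B.~A.~Epstein, J.~W.~Cannon, D.~F.~Holt, S.~V.~F.~Levy, M.~S.~Paterson, and W.~P.~Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem[HU79]{HU} J.~E.~Hopcroft and J.~D.~Ullman, \emph{Introduction to automata theory, languages, and computation}, Addison-Wesley, 1979.

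\bibitem[MOP22]{MOP} Z.~Munro, D.~Osajda, and P.~Przytycki, \emph{2-dimensional Coxeter groups are biautomatic}, Proc. Roy. Soc. Edinburgh Sect.~A (2022), doi:10.1017/prm.2021.11, arXiv:2006.07947.

\bibitem[OP25]{OP} D.~Osajda and P.~Przytycki, \emph{Coxeter groups are biautomatic}, Invent. Math. (2025), 627--637, doi:10.1007/s00222-025-01365-6.

\bibitem[Ron09]{R} M.~Ronan, \emph{Lectures on buildings}, updated and revised, University of Chicago Press, 2009.

\bibitem[Sco08]{Sc} R.~Scott, \emph{Rationality and reciprocity for the greedy normal form of a Coxeter group} (2008), arXiv:0809.2251.

\bibitem[Xi11]{X} N.~Xi, \emph{Lusztig's $a$-function for Coxeter groups with complete graphs} (2011), arXiv:1106.2424.

\bibitem[Zho11]{Z} P.~Zhou, \emph{Lusztig's $a$-function for Coxeter groups of rank 3} (2011), arXiv:1107.1995.

\end{thebibliography}

\end{document}
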